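\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\LL}{\mathbb L}
\newcommand{\RRE}{\mathbb R_{\mathrm{RE}}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}(n)}
\newcommand{\GLp}{\mathrm{GL}^+(n)}
\newcommand{\SO}{\mathrm{SO}(n)}
\newcommand{\On}{\mathrm{O}(n)}
\newcommand{\so}{\mathfrak{so}(n)}
\newcommand{\Sym}{\mathrm{Sym}(n)}
\newcommand{\dg}{\operatorname{dist}_{\mathrm{geod}}}
\newcommand{\WH}{W_{\mathrm H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\sym}{sym}
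\DeclareMathOperator{\diag}{diag}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Geodesic strain measures for anisotropic metrics:\\
the exact range of the Hencky formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the strain measure $W(F)=\dg^2(F,\SO)$ for an arbitrary left-invariant
Riemannian metric on $\GL$, $n\ge2$. Every such metric determines a linear
elasticity tensor $\C$. If $\C$ is isotropic, then
\[
  W(F)=\mu\,\norm{\dev_n\log U}^2+\frac\kappa2\,[\tr(\log U)]^2,
  \qquad U=\sqrt{F^TF},
\]
even if the metric has no rotational symmetry. The closest rotation is then
unique, although it need not be the polar factor. If $\C$ is anisotropic, then
$W$ is not differentiable, some $F$ have several closest rotations, and $W$ does
not agree on any open set with $\ip{\C.\log U,\log U}$ or with any other
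globally analytic energy. This determines all left-invariant metrics to which
the theorem of Neff, Eidel and Martin extends. For metrics under which strain
and spin are orthogonal, we also compute the distance up to a bounded error. If
such a metric is orthotropic and $\C$ is anisotropic, we prove that $W$ has no
explicit or implicit expression in elementary functions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Strain measures and material symmetry}

A strain measure assigns to each deformation gradient $F\in\GLp$ a nonnegative
number that vanishes exactly on the rotations. Neff, Eidel and Martin
\cite{NEM} obtain such a measure from a Riemannian metric $g$ on $\GL$, by taking
the geodesic distance from $F$ to $\SO$. Their main theorem concerns metrics
which are left-$\GL$-invariant and right-$\On$-invariant. It states that
\begin{equation}\label{eq:hencky}
  \dg^2(F,\SO)=\WH(F):=\mu\,\norm{\dev_n\log U}^2+\frac\kappa2\,[\tr(\log U)]^2 ,
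\end{equation}
and that $R$ is the only element of best approximation to $F$ in $\SO$. Here
$F=RU$ is the polar decomposition, $\dev_nX=X-\frac1n\tr(X)\,\id$, and
$\mu,\kappa>0$ are two of the three parameters of $g$.

The right-$\On$-invariance expresses the isotropy of the material. In
\cite[Section 5.3]{NEM} it is asked whether the distance to $\SO$ can still be
computed when this hypothesis is dropped. The obvious candidate is the
\emph{anisotropic Hencky energy} $\ip{\C.\log U,\log U}$, with $\C$ an elasticity
tensor, whose use for crystals is discussed in \cite[Section 4.2]{NEM}.

The proof in \cite{NEM} depends on explicit formulas for the geodesics
\cite{Mielke,MN}. Kupferman and Shachar \cite{KS} gave a shorter proof, based on
the fact that shortest curves meet $\SO$ orthogonally. They left open the case
of metrics on $\mathrm{GL}^+(4)$ which are right-invariant only under
$\mathrm{SO}(4)$. Basu and Prasad \cite{BP} observed that $\SO$ has empty cut
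locus for the canonical metric. All of these works use the rotational symmetry
of $g$. For general left-invariant distances on reductive groups, Abels and
Margulis \cite{AM} proved that the distance is given, up to a bounded error, by
a norm of the logarithmic singular values. A bounded error, however, leaves the
exact value, the regularity and the closest rotations undetermined.

\subsection{The search for anisotropic geodesic strain measures}

In this article $g$ is \emph{any} left-invariant Riemannian metric on $\GL$, with
$n\ge2$, and
\[
  W(F):=\dg^2(F,\SO).
\]
In Section \ref{sec:linear} we associate with $g$ an elasticity tensor $\C$ and
a tensor $\LL$ which couples strain and spin. Our main result, Theorem
\ref{thm:main}, shows that
\[
\begin{aligned}
  \C\text{ is isotropic}
  &\iff W=\WH \iff W\text{ is differentiable}\\
  &\iff \text{every $F$ has a unique closest rotation.}
\end{aligned}
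\]
Moreover, the polar factor is always a closest rotation if and only if $\C$ is
isotropic and $\LL=0$. For $n=3$, formula \eqref{eq:hencky} thus holds on a
$26$-parameter family within the $45$-parameter family of left-invariant
metrics, and for no other such metric.

The main difficulty is the anisotropic case, where no formula for the geodesics
is available. We determine instead the conserved momentum of long shortest
curves. It turns out that some rotation is never closest to a strongly
stretched $F$ of a certain form, and a degree argument shows that this is
incompatible with uniqueness.

Section \ref{sec:aniso} treats metrics with $\LL=0$. There we give explicit
bounds and exact values for $W$ (Theorem \ref{thm:bounds}), and we rule out a
closed formula in the orthotropic case (Theorem \ref{thm:noformula}).

\section{The Euclidean strain measure in linear anisotropic elasticity}
\label{sec:linear}

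We write $\ip{X,Y}=\tr(X^TY)$ and $\norm X^2=\ip{X,X}$, and we identify vectors
in $\R^n$ with diagonal matrices. A left-invariant metric has the form
\[
  g_A(X,Y)=\ip{\G.(A^{-1}X),A^{-1}Y},
\]
where $\G$ is a self-adjoint positive definite operator on $\R^{n\times n}$. The
norm at the identity and its dual norm are given by
\[
  \norm X_g^2=\ip{\G.X,X},\qquad \norm\Sigma_*^2=\ip{\G^{-1}.\Sigma,\Sigma}.
\]

For $S\in\Sym$, let $\LL.S$ be the matrix $A\in\so$ which minimizes
$\norm{S+A}_g$. The map $\LL\colon\Sym\to\so$ is linear, and $S+\LL.S$ is
$g$-orthogonal to $\so$. Define the self-adjoint positive definite operator
$\C$ on $\Sym$ by $\ip{\C.S,S}=\norm{S+\LL.S}_g^2$. Then
\begin{equation}\label{eq:split}
  \norm{S+A}_g^2=\ip{\C.S,S}+\norm{A-\LL.S}_g^2
  \qquad\text{for all }S\in\Sym,\ A\in\so .
\end{equation}
The squared Euclidean distance of a displacement gradient $\nabla u$ to $\so$ is
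therefore the linear elastic energy $\ip{\C.\varepsilon,\varepsilon}$, where
$\varepsilon=\sym\nabla u$. We call $\C$ the \emph{elasticity tensor} of $g$.
By \eqref{eq:split}, the tensors $\C$ and $\LL$ and the inner product on $\so$
can be prescribed independently. The condition $\LL=0$ means that $\Sym$ and
$\so$ are $g$-orthogonal.

The matrix $\G.(S+\LL.S)$ is symmetric. Pairing it with $S'+\LL.S'$ for
$S'\in\Sym$ shows that it equals $\C.S$. Hence
\begin{equation}\label{eq:dual}
  \norm T_*^2=\ip{\C^{-1}.T,T}\qquad\text{for all }T\in\Sym .
\end{equation}
We call $\C$ \emph{isotropic} if $\ip{\C.S,S}$ is invariant under
$S\mapsto Q^TSQ$ for all $Q\in\SO$. Equivalently,
\begin{equation}\label{eq:iso}
  \ip{\C.S,S}=\mu\,\norm{\dev_nS}^2+\frac\kappa2\,[\tr S]^2
  \qquad\text{for some }\mu,\kappa>0 .
\end{equation}
The tensor $\C$ is isotropic if and only if $\C^{-1}$ is.

\section{The Riemannian strain measure for arbitrary left-invariant metrics}

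\subsection{Geodesics issuing from $\SO$}

The metric $g$ is complete and real analytic, and $W(QF)=W(F)$ for all
$Q\in\SO$. For a geodesic $\gamma$ we put
\[
  \xi=\gamma^{-1}\dot\gamma,\qquad \Sigma=\G.\xi,\qquad
  \tau=\gamma\,\Sigma^T\gamma^{-1}.
\]
For each matrix $Z$, the vector field $A\mapsto ZA$ is a Killing field. Thus
$g_\gamma(\dot\gamma,Z\gamma)=\tr(\tau Z)$ is constant along $\gamma$. It
follows that the \emph{momentum} $\tau$ is constant, that is,
\begin{equation}\label{eq:euler}
  \dot\Sigma^T=\Sigma^T\xi-\xi\,\Sigma^T .
\end{equation}

We call $\gamma$ \emph{normal} if it starts in $\SO$, orthogonally to $\SO$.
Orthogonality means that $\Sigma(0)$ is symmetric. For a normal geodesic of unit
speed starting at $Q$, we therefore have
\begin{equation}\label{eq:unit}
  \tau\in\Sym,\qquad \norm{Q^T\tau\,Q}_*=1,\qquad
  \norm{\Sigma(t)}_*=1\quad\text{for all }t .
\end{equation}
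By a \emph{shortest curve} to $F$ we mean a unit speed curve from $\SO$ to $F$ of
length $\dg(F,\SO)$. Shortest curves exist and are normal geodesics. Their
initial points are exactly the best approximations to $F$.

We use the following standard facts on the distance to a compact connected
submanifold, cf.\ \cite{MM}.
\begin{itemize}
\item[(D1)] The complement of the cut locus of $\SO$ is open, dense and connected,
  and it contains $\SO$. Since $g$ is analytic, $W$ is analytic on this set.
\item[(D2)] If $W$ is differentiable at $F\notin\SO$, then the shortest curve
  $\gamma\colon[0,\ell]\to\GLp$ to $F$ is unique, and
  $\frac12F^TDW(F)=\ell\,\Sigma(\ell)$.
\item[(D3)] $W(\id+sS)=s^2\ip{\C.S,S}+o(s^2)$ as $s\to0$, for all $S\in\Sym$.
\end{itemize}
In (D3) we have used that, by \eqref{eq:split}, $\ip{\C.S,S}$ is the squared
length of the component of $S$ normal to $\SO$.

\subsection{Metrics with an isotropic elasticity tensor}

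\begin{proposition}\label{prop:iso}
Let $\C$ be given by \eqref{eq:iso}, with no further assumption on $g$. Then
$W=\WH$. For $F=RU$ and $E=\log U$, the unique best approximation to $F$ is
$R\,K(0)$, where $K\colon[0,1]\to\SO$ solves
\begin{equation}\label{eq:K}
  K^T\dot K=\LL.(K^TEK),\qquad K(1)=\id .
\end{equation}
\end{proposition}

\begin{proof}
The curve $\gamma(t)=R\exp(tE)K(t)$ joins $RK(0)$ to $F$, and
\[
  \gamma^{-1}\dot\gamma=K^TEK+\LL.(K^TEK).
\]
By \eqref{eq:split} and the isotropy of $\C$, its squared speed is
$\ip{\C.E,E}=\WH(F)$. Hence $W\le\WH$.

For the lower bound, vary $F$ in the direction $FX$. Then $C=F^TF$ varies by
$X^TC+CX$. Since $E=\frac12\log C$ commutes with $C$, the variations of $\tr E$
and $\tr E^2$ are $\tr X$ and $2\ip{E,X}$. Therefore
\[
  DW_{\mathrm H}(F).(FX)=2\,\ip{\C.E,X}.
\]
By \eqref{eq:dual}, $\norm{\C.E}_*^2=\WH(F)$. So the gradient of $\sqrt{\WH}$ has
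length one outside $\SO$, and $\sqrt{\WH}$ vanishes on $\SO$. Integration along
curves gives $\WH\le W$.

Thus $W=\WH$, and $RK(0)$ is a best approximation. It is the only one by (D2).
\end{proof}

\subsection{Large strains}

Now let $g$ be arbitrary. Denote by $\Delta$ the diameter of $\SO$ with respect
to $\dg$, and put $d(\lambda)=\dg(\id,e^\lambda)$ for $\lambda\in\R^n$. By
left-invariance,
\[
  d(\lambda+\lambda')\le d(\lambda)+d(\lambda'),\qquad
  d(-\lambda)=d(\lambda),\qquad d(\lambda)\le\norm\lambda_g .
\]
Consequently the limit
\[
  \Phi(\lambda):=\lim_{t\to\infty}\frac{d(t\lambda)}t
  =\inf_{t>0}\frac{d(t\lambda)}t
\]
exists and defines a seminorm. The convergence is uniform on bounded sets,
because the functions $d(t\,\cdot)/t$ have a common Lipschitz constant. The
metric $g$ dominates a positive multiple of the canonical metric, for which $\G$
is the identity. Proposition \ref{prop:iso}, applied to the latter, shows that
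$\Phi$ is a norm.

If $F=Q_1e^\lambda Q_2$ with $Q_1,Q_2\in\SO$, then the triangle inequality yields
\begin{equation}\label{eq:coarse}
  |\dg(F,\SO)-d(\lambda)|\le2\Delta .
\end{equation}
The same $F$ has such a representation for every permutation of $\lambda$. Hence
$\Phi$ and its dual norm $\Phi^*$ are permutation invariant, and we may apply
them to symmetric matrices through their eigenvalues. We obtain
\begin{equation}\label{eq:asym}
  \Phi(\log U)-2\Delta\;\le\;\dg(F,\SO)\;\le\;\Phi(\log U)+o(\norm{\log U})
\end{equation}
as $\norm{\log U}\to\infty$, where the first inequality holds for all $F$. This
is a weak form of the theorem of Abels and Margulis \cite{AM}, and it suffices
for our purposes.

Let $B$ be a triangular matrix with diagonal $e^a$, $a\in\R^n$. By Weyl's
majorant theorem \cite[Chapter II]{Bhatia}, $a$ is a convex combination of
permutations of the vector of logarithmic singular values of $B$. Thus
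\eqref{eq:asym} implies
\begin{equation}\label{eq:tri}
  \dg(BQ,\SO)\ge\Phi(a)-2\Delta\qquad\text{for all }Q\in\SO .
\end{equation}

The next lemma is the central step. It says that the eigenvalues of the momentum
of a long shortest curve are asymptotically determined by the principal
stretches of its end point. The idea of comparing the momenta of minimizers with
the derivative of an averaged action comes from Mather's theory \cite{Mather}.

\begin{lemma}\label{lem:key}
For $m\in\mathbb N$, let $\gamma_m$ be a shortest curve to $e^{\lambda_m}Q_m$,
where $Q_m\in\SO$ and the entries of $\lambda_m\in\R^n$ are nonincreasing. Let
$\ell_m$ be its length and $\tau_m$ its momentum. Assume that
\[
  \ell_m\to\infty,\qquad \lambda_m/\ell_m\to\bar\lambda,\qquad
  \tau_m\to\bar\tau .
\]
Then $\Phi(\bar\lambda)=1$, the norm $\Phi$ is differentiable at $\bar\lambda$,
and the eigenvalues of $\bar\tau$ are the entries of $\nabla\Phi(\bar\lambda)$.
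\end{lemma}

\begin{proof}
The equality $\Phi(\bar\lambda)=1$ follows from \eqref{eq:asym}. Write
$\tau_m=P_m\sigma_mP_m^T$ with $P_m\in\SO$ and $\sigma_m$ diagonal. After passing
to a subsequence, $P_m\to\bar P$ and $\sigma_m\to\bar\sigma$. The columns of an
invertible matrix can be permuted so that all leading principal minors are
nonzero. We choose such a permutation for $\bar P$ and apply it to all $P_m$ and
$\sigma_m$, changing the sign of one column if necessary. For large $m$, the
leading principal minors of $P_m$ are then bounded away from zero. We now omit
the index $m$.

Gram--Schmidt orthonormalization of the rows gives
\[
  P^T\gamma(t)=B(t)K(t),
\]
where $K(t)\in\SO$, the matrix $B(t)$ is lower triangular with diagonal
$e^{a(t)}$, and $B(0)=\id$. At $t=\ell$ we have $BB^T=P^Te^{2\lambda}P$. Comparing
the leading $k\times k$ minors by the Cauchy--Binet formula, we find
\[
  \exp\Big(2\sum_{i\le k}a_i(\ell)\Big)
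  =\sum_{|I|=k}\exp\Big(2\sum_{i\in I}\lambda_i\Big)\,(\det P_I)^2 .
\]
Here $P_I$ consists of the rows in $I$ and the first $k$ columns of $P$. The
weights $(\det P_I)^2$ sum to one. The largest exponential belongs to
$I=\{1,\dots,k\}$, and its weight is bounded away from zero. Since this holds for
every $k$,
\begin{equation}\label{eq:abound}
  a(\ell)-\lambda\quad\text{is bounded independently of }m .
\end{equation}

Next we construct comparison curves. For $\delta\in\R^n$, let $B_\delta$ solve
\[
  B_\delta^{-1}\dot B_\delta=B^{-1}\dot B+\delta,\qquad B_\delta(0)=\id .
\]
Then $B_\delta(t)$ is lower triangular with diagonal $e^{a(t)+t\delta}$. The curve
$\gamma_\delta=B_\delta K$ starts in $\SO$, and
\[
  \gamma_\delta^{-1}\dot\gamma_\delta=\xi+K^T\delta K .
\]
Since $\Sigma^T=\gamma^{-1}\tau\gamma$, we have $K\Sigma^TK^T=B^{-1}\sigma B$. This
matrix is lower triangular with diagonal $\sigma$, so
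$\ip{\Sigma,K^T\delta K}=\ip{\sigma,\delta}$. With a constant $c$ depending only on
$g$, it follows that
\[
  \norm{\xi+K^T\delta K}_g
  =\sqrt{1+2\ip{\sigma,\delta}+\norm{K^T\delta K}_g^2}
  \le1+\ip{\sigma,\delta}+c\,\norm\delta^2 .
\]
Applying \eqref{eq:tri} to $\gamma_\delta(\ell)$, we obtain
\[
  \Phi\big(a(\ell)+\ell\delta\big)-2\Delta
  \le\ell\,\big(1+\ip{\sigma,\delta}+c\,\norm\delta^2\big).
\]
We divide by $\ell$, use \eqref{eq:abound} and let $m\to\infty$. This gives
\[
  \Phi(\bar\lambda+\delta)\le1+\ip{\bar\sigma,\delta}+c\,\norm\delta^2
  \qquad\text{for all }\delta\in\R^n .
\]
By convexity,
$\Phi(\bar\lambda+\delta)\ge2-\Phi(\bar\lambda-\delta)
\ge1+\ip{\bar\sigma,\delta}-c\norm\delta^2$. Hence
$\nabla\Phi(\bar\lambda)=\bar\sigma$.
\end{proof}

\begin{corollary}\label{cor:ray}
The norm $\Phi$ is continuously differentiable on $\R^n\setminus\{0\}$. If a
normal geodesic is a shortest curve on every interval $[0,\ell]$, then
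$\Phi^*(\Sigma(0))=\norm{\Sigma(0)}_*$.
\end{corollary}

\begin{proof}
Momenta of shortest curves are bounded by \eqref{eq:unit}, and the ratios
$\lambda_m/\ell_m$ are bounded as $\ell_m\to\infty$ by \eqref{eq:asym}. So the
convergence assumptions of Lemma \ref{lem:key} can be met along subsequences.

Let $\lambda$ be nonincreasing with $\Phi(\lambda)=1$. The lemma, applied to the
end points $e^{m\lambda}$, shows that $\Phi$ is differentiable at $\lambda$. By
symmetry and homogeneity, $\Phi$ is differentiable on $\R^n\setminus\{0\}$, and by
convexity its gradient is continuous there.

For the second claim, apply the lemma to the restrictions of the geodesic to
$[0,m]$, each multiplied on the left by a suitable rotation. Their momenta have
the same eigenvalues as $\Sigma(0)$. Since the gradient of a norm has dual norm
one, $\Phi^*(\Sigma(0))=1=\norm{\Sigma(0)}_*$.
\end{proof}

\begin{proposition}\label{prop:missing}
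Let $\C$ be anisotropic. Then there are a rotation $R_*\in\SO$ and a nonempty open
cone $\Lambda\subset\R^n$ with the following property. For every
$\lambda\in\Lambda$ and all sufficiently large $t$, the rotation $R_*$ is not a
best approximation to any of the matrices $e^{t\lambda}Q$, $Q\in\SO$.
\end{proposition}

\begin{proof}
By \eqref{eq:dual}, there is $\sigma\in\R^n$ for which
$Q\mapsto\norm{Q^T\sigma Q}_*^2$ is not constant on $\SO$. This condition on
$\sigma$ is open, and it is invariant under permutations and scaling. We may
therefore assume that $\sigma$ is strictly decreasing and that
$\Phi^*(\sigma)=1$. A nonconstant analytic function on $\SO$ has nowhere dense
level sets. Hence there is $R_*\in\SO$ such that
\begin{equation}\label{eq:Rstar}
  \norm{R_*^T\sigma'R_*}_*\ne1
  \qquad\text{for every permutation $\sigma'$ of }\sigma .
\end{equation}

Choose $\lambda$ with $\Phi(\lambda)=\ip{\sigma,\lambda}=1$. Then $\sigma$ is a
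subgradient of $\Phi$ at $\lambda$, so $\sigma=\nabla\Phi(\lambda)$ by Corollary
\ref{cor:ray}. We claim that $\lambda$ is strictly decreasing. Let $i<j$. If
$\lambda_i<\lambda_j$, then exchanging these entries increases
$\ip{\sigma,\lambda}$ without changing $\Phi(\lambda)$, which contradicts
$\Phi^*(\sigma)=1$. If $\lambda_i=\lambda_j$, then the symmetry of $\Phi$ gives
$\sigma_i=\sigma_j$, which is also impossible.

Let $\Lambda$ be the set of all strictly decreasing $\lambda$ such that
\eqref{eq:Rstar} holds with $\nabla\Phi(\lambda)$ in place of $\sigma$. It is a
nonempty open cone. Fix $\lambda\in\Lambda$, without loss of generality with
$\Phi(\lambda)=1$. Suppose that there are $t_m\to\infty$, rotations $Q_m$ and
shortest curves $\gamma_m$ from $R_*$ to $e^{t_m\lambda}Q_m$. Their lengths satisfy
$\ell_m/t_m\to1$, and we may assume that $\tau_m\to\bar\tau$. The matrices
\[
  e^{-t_m\lambda}\,\tau_m\,e^{t_m\lambda}=Q_m\,\Sigma_m(\ell_m)^T\,Q_m^T
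\]
are bounded by \eqref{eq:unit}. Their $(j,i)$ entries are
$e^{t_m(\lambda_i-\lambda_j)}(\tau_m)_{ji}$, so $\bar\tau_{ji}=0$ for $i<j$. Being
symmetric, $\bar\tau$ is diagonal. By Lemma \ref{lem:key}, it is a permutation of
$\nabla\Phi(\lambda)$. But \eqref{eq:unit} gives $\norm{R_*^T\bar\tau R_*}_*=1$,
contrary to the definition of $\Lambda$.
\end{proof}

\subsection{The geodesic distance to $\SO$}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $g$ be a left-invariant Riemannian metric on $\GL$ with
associated tensors $\C$ and $\LL$, and let $W(F)=\dg^2(F,\SO)$. The following
statements are equivalent.
\begin{itemize}
\item[(i)] The elasticity tensor $\C$ is isotropic.
\item[(ii)] There are $\mu,\kappa>0$ such that
  $W(F)=\mu\,\norm{\dev_n\log U}^2+\frac\kappa2\,[\tr(\log U)]^2$ for all
  $F\in\GLp$.
\item[(iii)] $W(FQ)=W(F)$ for all $F\in\GLp$ and $Q\in\SO$.
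\item[(iv)] $W$ agrees on some nonempty open set with a function which is real
  analytic on $\GLp$.
\item[(v)] $W$ is differentiable on $\GLp$.
\item[(vi)] Every $F\in\GLp$ has exactly one best approximation in $\SO$.
\end{itemize}
The polar factor of $F$ is a best approximation for every $F$ if and only if
$\C$ is isotropic and $\LL=0$.

If $\C$ is anisotropic, then there is a nonempty open cone $\Lambda\subset\R^n$
such that, for every $\lambda\in\Lambda$ and all sufficiently large $t$, some
matrix $e^{t\lambda}Q$ with $Q\in\SO$ has at least two best approximations.
Furthermore, almost every normal geodesic ceases to be a shortest curve after a
finite time.
\end{theorem}

\begin{remark}[Anisotropic energies]
The energies $\ip{\C.\log U,\log U}$ and $\ip{\C.(U^r-\id),U^r-\id}$ are analytic
on $\GLp$. By (iv), for anisotropic $\C$ no multiple of any of them coincides
with $W$ on an open set, however small.
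\end{remark}

\begin{remark}[The Gram--Schmidt factor]
Let $\C$ be isotropic, and let $\LL.S=S_+-S_-$, where $S_+$ and $S_-$ are the
strictly upper and lower triangular parts of $S$. Then $S+\LL.S$ is upper
triangular. For the curve in the proof of Proposition \ref{prop:iso},
$\gamma(0)^{-1}F$ is therefore upper triangular with positive diagonal. So the
strain measure is the Hencky energy, but the closest rotation is the orthogonal
factor of the QR decomposition of $F$.
\end{remark}

\begin{remark}[Hemitropic metrics]
Let $n\ge3$ and let $g$ be right-$\SO$-invariant. Then $\C$ is isotropic and $\LL$
is $\SO$-equivariant. For diagonal $S$, the skew symmetric matrix $\LL.S$ commutes
with all diagonal matrices in $\SO$ and hence vanishes. Thus $\LL=0$, and both
conclusions of the theorem of \cite{NEM} hold. This settles the case $n=4$ left
open in \cite{KS}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
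By Proposition \ref{prop:iso}, (i) implies (ii). Clearly (ii) implies (iii) and
(iv), and (iii) implies (i) by (D3). Assume (iv). By (D1) and the identity
theorem, the analytic function equals $W$ on the complement of the cut locus. By
density and continuity it equals $W$ everywhere, which gives (v). By (D2), (v)
implies (vi).

Now let $\C$ be anisotropic. Take $R_*$, $\lambda\in\Lambda$ and a large $t$ as in
Proposition \ref{prop:missing}. Suppose that for every $Q\in\SO$ the matrix
$e^{t\lambda}Q$ has a unique best approximation $f(Q)$. By uniqueness and
compactness, $f\colon\SO\to\SO$ is continuous. For diagonal $J\in\SO$ we have
$e^{t\lambda}JQ=Je^{t\lambda}Q$, so left-invariance gives $f(JQ)=Jf(Q)$. Every
such map is surjective, by Lemma \ref{lem:onto} in the appendix. But $f$ omits
$R_*$. This contradiction proves the assertion about $\Lambda$, and in particular
that (vi) implies (i).

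Still assuming that $\C$ is anisotropic, consider the $\sigma\in\R^n$ for which
$Q\mapsto\norm{Q^T\sigma Q}_*^2$ is constant. They form a proper algebraic subset
of $\R^n$. For every other $\sigma$, the set of $Q$ with
$\norm{Q^T\sigma Q}_*=\Phi^*(\sigma)$ has measure zero. The map
$(Q,\sigma)\mapsto Q^T\sigma Q$ onto $\Sym$ is a smooth map between manifolds of
equal dimension. By Fubini's theorem, $\norm T_*\ne\Phi^*(T)$ for almost every
$T\in\Sym$. The last assertion of the theorem now follows from Corollary
\ref{cor:ray}.

It remains to consider the polar factor. If $\C$ is anisotropic, then the polar
factor $R_*$ of $e^{t\lambda}R_*$ is not a best approximation. If $\C$ is
isotropic, then by Proposition \ref{prop:iso} the polar factor is optimal exactly
when $K(0)=\id$. This holds if $\LL=0$. Conversely, for $U=\exp(sS)$ with
$S\in\Sym$, equation \eqref{eq:K} gives $K(0)=\id-s\,\LL.S+O(s^2)$. So $K(0)=\id$
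for all $U$ only if $\LL=0$.
\end{proof}

\section{Computing the anisotropic strain measure}\label{sec:aniso}

We now consider metrics with $\LL=0$. For these, $\G$ preserves $\Sym$ and $\so$,
and $\norm S_g^2=\ip{\C.S,S}$ for all $S\in\Sym$.

\subsection{Explicit bounds and exact values}

For given logarithmic principal stretches $\lambda\in\R^n$, the softest
orientation of the material is measured by
\[
  \Theta(\lambda):=\min_{Q\in\SO}\ip{\C.(Q^T\lambda Q),Q^T\lambda Q}^{1/2}.
\]

\begin{theorem}\label{thm:bounds}
Let $\LL=0$. Then $\Phi$ is the convex envelope of $\Theta$, its dual norm is
$\Phi^*(\sigma)=\max_{Q\in\SO}\norm{Q^T\sigma Q}_*$, and for all $F\in\GLp$,
\begin{equation}\label{eq:bounds}
  \Phi(\log U)\le\dg(F,\SO)\le
  \min\Big\{\ip{\C.\log U,\log U}^{1/2},\ \Phi(\log U)+2(n+2)\Delta\Big\}.
\end{equation}
For $E\in\Sym$, the equality $W(\exp(tE))=t^2\ip{\C.E,E}$ holds for all $t>0$ if
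and only if
\begin{equation}\label{eq:soft}
  \norm{Q^T(\C.E)\,Q}_*\le\norm{\C.E}_*\qquad\text{for all }Q\in\SO .
\end{equation}
\end{theorem}

\begin{proof}
Let $\Psi$ be the convex envelope of $\Theta$. It is the norm whose unit ball is
the convex hull of $\mathcal K=\{\Theta\le1\}$. The set $\mathcal K$ consists of the
eigenvalue vectors, in any order, of all $S\in\Sym$ with $\ip{\C.S,S}\le1$. For
fixed $S$, the maximum of $\ip{Q^T\sigma Q,S}$ over $Q\in\SO$ is the inner product
of $\sigma$ with the similarly ordered eigenvalues of $S$
\cite[Chapter III]{Bhatia}. Hence, by \eqref{eq:dual},
\[
  \Psi^*(\sigma)=\max_{\lambda\in\mathcal K}\ip{\sigma,\lambda}
  =\max_{Q\in\SO}\ \max_{\ip{\C.S,S}\le1}\ip{Q^T\sigma Q,S}
  =\max_{Q\in\SO}\norm{Q^T\sigma Q}_* .
\]

Let $\gamma\colon[0,\ell]\to\GLp$ be a shortest curve to $F$. It is analytic, so by
Rellich's theorem \cite[Section II.6]{Kato} we can write
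$\gamma^T\gamma=Q^Te^{2\lambda}Q$ with analytic functions $Q(t)\in\SO$ and
$\lambda(t)\in\R^n$, where $\lambda(0)=0$. Differentiation gives
$\dot\lambda_i=(Q\xi Q^T)_{ii}$. Thus
$\ip{\sigma,\dot\lambda}=\ip{Q^T\sigma Q,\xi}\le\Psi^*(\sigma)$ for all $\sigma$, and
integration yields $\Psi(\log U)\le\ell$.

The curve $R\exp(t\log U)$, $0\le t\le1$, gives the first upper bound. For the
second, let $\lambda$ be the vector of eigenvalues of $\log U$. By
Carath\'eodory's theorem, $\lambda=\lambda^{(0)}+\dots+\lambda^{(n)}$ with
$\sum_i\Theta(\lambda^{(i)})\le\Psi(\lambda)$. Writing
$e^{\lambda^{(i)}}=Q\exp(Q^T\lambda^{(i)}Q)\,Q^T$ with an optimal $Q$ shows that
$d(\lambda^{(i)})\le\Theta(\lambda^{(i)})+2\Delta$. Subadditivity and
\eqref{eq:coarse} now give $\dg(F,\SO)\le\Psi(\lambda)+2(n+2)\Delta$. Comparison
with \eqref{eq:asym} shows that $\Psi=\Phi$, and \eqref{eq:bounds} follows.

Finally, let $E\ne0$. Condition \eqref{eq:soft} says that
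$\Phi^*(\C.E)=\norm{\C.E}_*=\ip{\C.E,E}^{1/2}$. In this case the inequality
$\ip{\C.E,E}\le\Phi^*(\C.E)\,\Phi(E)$ shows that the bounds in \eqref{eq:bounds}
coincide at $F=\exp(tE)$. Conversely, if the stated equality holds for all $t>0$,
then $t\mapsto\exp(tE/\norm E_g)$ is a shortest curve on every interval, with
$\Sigma(0)=\C.E/\norm E_g$. Corollary \ref{cor:ray} then gives \eqref{eq:soft}.
\end{proof}

\begin{remark}[Cubic symmetry]
Let $\LL=0$ and
\[
  \ip{\C.S,S}=\mu_1\norm{\dev_n\diag S}^2+\mu_2\norm{S-\diag S}^2
  +\frac\kappa2\,[\tr S]^2 ,
\]
where $\diag S$ is the diagonal part of $S$. Every symmetric matrix can be rotated
to diagonal form, and also to a form with constant diagonal. Hence $\Theta$ is
convex, and
\[
  \Phi(\log U)^2=\min\{\mu_1,\mu_2\}\,\norm{\dev_n\log U}^2
  +\frac\kappa2\,[\tr(\log U)]^2 .
\]
This is the exact value of $W(F)$ if $\mu_1\le\mu_2$ and $U$ is diagonal, or if
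$\mu_1\ge\mu_2$ and $\log U$ has constant diagonal. For all other $F$, the larger
shear modulus changes the distance only by a bounded amount.
\end{remark}

\subsection{Absence of a closed formula}

Theorem \ref{thm:main} does not exclude a formula with case distinctions, or one
which requires the solution of a transcendental equation. To cover these, we use
the structure $\RRE$ of \emph{restricted elementary functions} \cite{vdD}. A
function is \emph{definable} in $\RRE$ if its graph is described by a first-order
formula built from real constants, $+$, $\cdot$, $<$, and the restrictions of
$\exp$ and $\sin$ to compact intervals. Definable functions include logarithms and
trigonometric functions on compact intervals, as well as eigenvalues. They are
closed under composition, differentiation, case distinctions, solving systems of
equations and finite-dimensional minimization. In particular, $\WH$ is definable
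near $\id$.

We call $g$ \emph{orthotropic} if it is right-invariant under all diagonal
matrices with entries $\pm1$. This includes the metrics with full cubic symmetry,
and the transversely isotropic metrics with reflection symmetry.

\begin{theorem}\label{thm:noformula}
Let $\LL=0$, and assume that $n=2$ or that $g$ is orthotropic. Then $W$ is
definable in $\RRE$ on some neighbourhood of $\id$ if and only if $\C$ is
isotropic.
\end{theorem}

\begin{proof}
For isotropic $\C$ we have $W=\WH$. Let $\C$ be anisotropic. We first find a
geodesic along which $\Sigma$ is given by elliptic functions, and then show that
$\Sigma$ would be definable along it if $W$ were definable.

\emph{Step 1: reduction to a plane.}
Let $\mathfrak h$ be the space of block diagonal matrices with blocks of sizes
$2,1,\dots,1$. It is the common fixed space of conjugation by the reflections in
the last $n-2$ coordinates. Hence $\G$ preserves $\mathfrak h$, and a geodesic with
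$\gamma(0)=\id$ and $\Sigma(0)\in\mathfrak h$ remains in $\mathfrak h$.

After renumbering the coordinates, we may assume that the restriction of
$\norm\cdot_*$ to $\mathfrak h\cap\Sym$ is not invariant under the rotations of the
first coordinate plane. For $n=2$ this is our hypothesis. In the orthotropic case,
\[
  \norm T_*^2=q(T_{11},\dots,T_{nn})+\sum_{i<j}\beta_{ij}T_{ij}^2
  \qquad\text{for }T\in\Sym,
\]
with a quadratic form $q$. Suppose that the invariance held for every coordinate
plane. Rotations by $\pi/2$ would show that $q$ is permutation invariant, so that
$q=\alpha\sum_iT_{ii}^2+\beta\,[\tr T]^2$. Rotating
$e_i\otimes e_i-e_j\otimes e_j$ by $\pi/4$ would give $\beta_{ij}=2\alpha$. Then
$\C$ would be isotropic.

\emph{Step 2: an elliptic geodesic.}
Write the $2\times2$ block of $\Sigma\in\mathfrak h$ as
\[
  \begin{pmatrix}p_1+x&y+z\\ y-z&p_1-x\end{pmatrix},
\]
and let $p\in\R^{n-1}$ consist of $p_1$ and the last $n-2$ diagonal entries. Since
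$\LL=0$, we have $\norm\Sigma_*^2=h(x,y,p)+bz^2$ with $b>0$ and a positive definite
quadratic form $h$. By Step 1, $h$ is not invariant under rotations of $(x,y)$.
With $k=h+b(x^2+y^2)$, equation \eqref{eq:euler} becomes (see Appendix
\ref{app:planar})
\begin{equation}\label{eq:planar}
  \dot x=-\tfrac12z\,k_y,\qquad \dot y=\tfrac12z\,k_x,\qquad
  \dot z=\tfrac12(y\,k_x-x\,k_y),\qquad \dot p=0 .
\end{equation}
In particular, $k$ is conserved, and so is
\[
  I(\Sigma):=\big(p,\ x^2+y^2-z^2,\ \norm\Sigma_*^2\big)\in\R^{n+1}.
\]

For fixed $p$, the level curves of $k$ are ellipses. We can choose $p$ and one of
these ellipses so that it is not a circle centred at the origin. Parametrize it,
with positive orientation, as an affine image of $(\cos\varphi,\sin\varphi)$. Then
\eqref{eq:planar} gives $\dot\varphi=c\,z$ with a constant $c>0$.

Along the ellipse, $x^2+y^2=\rho(u)$ with $u=e^{i\varphi}$, where $\rho$ is a
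nonconstant Laurent polynomial with exponents between $-2$ and $2$. Since $\rho$
is real on the unit circle, its highest and lowest exponents are opposite. Choose
a point $(x_0,y_0)$ of the ellipse such that $s=x_0^2+y_0^2$ is none of the
finitely many critical values of $\rho$ on the punctured complex plane. At this
point the ellipse is transversal to the circle about the origin, so
\begin{equation}\label{eq:transversal}
  y\,h_x-x\,h_y=y\,k_x-x\,k_y\ne0 .
\end{equation}

Let $T_0\in\mathfrak h\cap\Sym$ have the coordinates $x_0,y_0,p$ and $z=0$. Along
the geodesic with $\Sigma(0)=T_0$ we have $z^2=\rho(u)-s$, and therefore
\[
  \dot u^2=-c^2u^2\,\big(\rho(u)-s\big).
\]
The right-hand side is a polynomial of degree $3$ or $4$ with simple zeros. The
function $u$ is not constant, because $\dot z(0)\ne0$ by \eqref{eq:transversal}.
Hence $u$ and $\cos\varphi=\frac12(u+u^{-1})$ are nonconstant elliptic functions of
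$t$.

\emph{Step 3: recovering the geodesic from $W$.}
For $T\in\Sym$, let $\gamma_T$ be the geodesic with $\gamma_T(0)=\id$ and
$\Sigma_T(0)=T$. Let $\mathcal U(T)$ be the right stretch tensor of $\gamma_T(1)$.
By the tubular neighbourhood theorem and left-invariance, $\mathcal U$ is a
diffeomorphism from a neighbourhood of $0$ onto a neighbourhood of $\id$ in
$\Sym$, and $\gamma_T|_{[0,1]}$ realizes the distance to $\SO$ for small $T$. By
Step 1, $\mathcal U$ restricts to a local diffeomorphism of $\mathfrak h\cap\Sym$.

Put $M(F)=\frac12F^TDW(F)$. Since $M(QF)=M(F)$ for $Q\in\SO$, property (D2) gives
$M(\mathcal U(T))=\Sigma_T(1)$. Consequently, for small $T\in\mathfrak h\cap\Sym$
and $0<t\le1$,
\begin{equation}\label{eq:recover}
  (I\circ M)(\mathcal U(T))=I(T),\qquad M(\mathcal U(tT))=t\,\Sigma_T(t).
\end{equation}
By homogeneity, we may assume that $T_0$ is small. The space
$\mathfrak h\cap\Sym$ has dimension $n+1$, and on it $I=(p,x^2+y^2,h)$. By
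\eqref{eq:transversal}, the Jacobian of this map at $T_0$ does not vanish. Thus
$I\circ M$, restricted to $\mathfrak h\cap\Sym$, is invertible near
$\mathcal U(T_0)$.

If $W$ were definable near $\id$, then so would be $M$ and this local inverse. By
\eqref{eq:recover},
\[
  \Sigma_{T_0}(t)=\frac1t\,M\Big((I\circ M)^{-1}\big(I(tT_0)\big)\Big)
\]
would be definable on an interval $(1-\epsilon,1)$. The same would hold for
$\cos\varphi$, which is an affine function of $(x,y)$. This contradicts Lemma
\ref{lem:elliptic} in the appendix.
\end{proof}

\begin{remark}
The hypothesis $\LL=0$ cannot be omitted. Let $D$ be a positive diagonal matrix
which is not a multiple of $\id$, and put $\norm X_g=\norm{D^{-1}XD}$. This metric
is orthotropic. Its elasticity tensor is anisotropic, since
$\norm T_*=\norm{DTD^{-1}}$ equals $\norm T$ for diagonal $T$ but not for all
$T\in\Sym$. Conjugation by $D$ maps $g$ isometrically to the canonical metric,
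whose geodesics are products of two matrix exponentials \cite{MN}. Hence
$\mathcal U$ is definable near $0$. Since $W(\mathcal U(T))=\norm T_*^2$, the
function $W$ is definable near $\id$. By Theorem \ref{thm:main}, it still fails to
be differentiable on $\GLp$.
\end{remark}

\section{Conclusion}

The left-invariant Riemannian metrics on $\GL$ fall into the three classes of
Table \ref{tab}. The isotropic Hencky energy is the only differentiable function
that can arise as a squared geodesic distance to $\SO$. In this sense, isotropy
of the strain measure need not be assumed: it follows from the existence of the
stress $DW(F)$ for all $F$, or from the uniqueness of the closest rotation.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
Metric & $\dg^2(F,\SO)$ & Closest rotation\\ \hline
$\C$ isotropic, $\LL=0$ & $\WH(F)$ & unique, the polar factor $R$\\
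$\C$ isotropic, $\LL\ne0$ & $\WH(F)$ & unique, $R\,K(0)$ from \eqref{eq:K}\\
$\C$ anisotropic & not differentiable & not unique for some $F$
\end{tabular}
\caption{The geodesic strain measure for all left-invariant metrics.}\label{tab}
\end{table}

Theorem \ref{thm:main} needs no hypothesis beyond left-invariance. The results of
Section \ref{sec:aniso} are less complete. We have not determined the norm $\Phi$
explicitly for anisotropic $\C$ and $\LL\ne0$, and we do not know whether Theorem
\ref{thm:noformula} holds for all metrics with $\LL=0$ when $n\ge3$.

\appendix
\section{Appendix}

\subsection{Equivariant maps of $\SO$}

\begin{lemma}\label{lem:onto}
Let $\mathcal J$ be the group of diagonal matrices in $\SO$. Every continuous map
$f\colon\SO\to\SO$ with $f(JQ)=Jf(Q)$ for all $J\in\mathcal J$ and $Q\in\SO$ is
surjective.
\end{lemma}

\begin{proof}
The quotient $\mathcal F=\mathcal J\backslash\SO$ is the closed connected manifold
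of complete real flags: a coset corresponds to the $n$ orthogonal lines spanned by
the rows of $Q$. The $i$-th tautological line bundle $L_i$ on $\mathcal F$ is
associated with the principal bundle $\SO\to\mathcal F$ through the character
$J\mapsto J_{ii}$. By equivariance, $f$ induces a map
$\bar f\colon\mathcal F\to\mathcal F$ with $\bar f^*L_i\cong L_i$.

The Stiefel--Whitney classes $w_1(L_i)$ generate the ring
$H^*(\mathcal F;\mathbb Z/2)$ \cite{Borel}. Hence $\bar f^*$ is the identity, in
particular on the nonzero class of top degree. The top cohomology of $\mathcal F$
with one point removed vanishes, so $\bar f$ is surjective. As the image of $f$ is
$\mathcal J$-invariant, $f$ is surjective as well.
\end{proof}

\subsection{The planar geodesic equation}\label{app:planar}

The matrices
\[
  X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
  Y=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
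  Z=\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\]
are mutually orthogonal, have squared norm $2$, and satisfy $[X,Y]=2Z$, $[X,Z]=2Y$
and $[Y,Z]=-2X$. The trace free part of the $2\times2$ block of $\Sigma^T$ is
$xX+yY-zZ$. Since $\xi$ is the gradient of $\frac12\norm\Sigma_*^2$, the
corresponding part of $\xi$ is $\frac14h_xX+\frac14h_yY+\frac12bzZ$. The remaining
parts of both matrices commute with all of $\mathfrak h$. Thus \eqref{eq:euler}
gives $\dot p=0$ and
\[
  \dot xX+\dot yY-\dot zZ
  =-\tfrac12z\,(h_y+2by)\,X+\tfrac12z\,(h_x+2bx)\,Y+\tfrac12(xh_y-yh_x)\,Z ,
\]
which is \eqref{eq:planar}.

\subsection{Elliptic functions on real intervals}

The following lemma is a combination of known results. The passage from a real
interval to an implicit definition is used in the same way in \cite{McC}.

\begin{lemma}\label{lem:elliptic}
A nonconstant elliptic function which is real valued on a real interval is not
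definable in $\RRE$ on that interval.
\end{lemma}

\begin{proof}
The structure $\RRE$ is model complete and polynomially bounded \cite{vdD}. By the
implicit definability theorem of Jones and Wilkie \cite{JW}, a definable function
of $t$ is therefore, on some subinterval, a component of a solution
$(f_1,\dots,f_r)$ of $r$ equations of the following kind. The equations are
polynomial in $t$, $f_j$, $e^{f_j}$, $\cos f_j$ and $\sin f_j$, and their Jacobian
with respect to $(f_1,\dots,f_r)$ does not vanish along the solution.

The complex exponential is definable on bounded sets. By the holomorphic implicit
function theorem, the same equations thus define the holomorphic extension of the
function to a small complex disc. A nonconstant elliptic function is algebraically
related to a Weierstrass function $\wp$, so $\wp$ would be definable on a disc. But
no Weierstrass function is definable in $\RRE$ on any disc \cite{JKS}; see also
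\cite{JK}.
\end{proof}

\end{document}
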